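\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{repcork}{Theorem \ref{thm: cork}}
\newtheorem*{repmain}{Theorem \ref{thm: main}}
\newtheorem*{repvol}{Theorem \ref{thm: volume}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pmc}{\backslash\backslash}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1:}}

\begin{document}

\title{A Short Proof of TG-Hyperbolicity for Compositions of Virtual Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams and Simons showed that any two non-classical tg-hyperbolic virtual knots or links have a tg-hyperbolic composition. We give a short proof, in which the composition is assembled from four hyperbolic pieces by a single gluing lemma. The proof does not require the factors to be hyperbolic, and it always yields a composition whose genus is the sum of their genera. We then show that the volumes of the compositions are unbounded, as Adams and Simons conjectured.
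\end{abstract}

\maketitle

\section{Introduction}

A composite knot in the 3-sphere is never hyperbolic, because its complement contains an essential torus. The situation is different for the virtual knots of Kauffman \cite{Kauffman}. A virtual knot or link $K$ can be viewed as a link in a thickened closed orientable surface $S\times I$, up to homeomorphism, stabilization and destabilization \cite{CKS}. The least possible genus of $S$ is the \emph{genus} $g(K)$, and it is positive when $K$ is non-classical.

We call a compact orientable 3-manifold \emph{tg-hyperbolic} if, once its boundary tori are deleted, it carries a complete finite volume hyperbolic metric with totally geodesic boundary. A virtual link is tg-hyperbolic if its exterior in a minimal genus thickened surface is \cite{TG}.

To compose two virtual links, we remove from each thickened surface a \emph{cork}, which is a thickened disk meeting the link in an unknotted arc, and glue together what remains. This is \emph{nonsingular composition}. When both corks are of a special kind, called \emph{singular}, the result can be destabilized once, giving \emph{singular composition} \cite{KM}. The outcome depends on the corks, and badly chosen ones produce essential tori. The main theorem of Adams and Simons says that a good choice exists.

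\begin{theorem}[{\cite[Theorem 3.10]{AS}}]\label{thm: AS}
Let $K_1$ and $K_2$ be non-classical tg-hyperbolic virtual knots or links. Then corks can be chosen for which the composition is tg-hyperbolic, where the composition is taken to be singular exactly when both corks are. Its genus is $g(K_1)+g(K_2)-1$ if it is singular and $g(K_1)+g(K_2)$ if it is not.
\end{theorem}

The proof in \cite{AS} treats singular, nonsingular and mixed pairs of corks separately. In each case, it goes through the curves in which an essential surface could meet the gluing surface. It then builds a cork from shortest geodesics, which must be isotoped to a vertical position, and studies its lifts to $\mathbb H^3$. All of this can be avoided by asking more of the cork.

\begin{repcork}
Let $K$ be a link in $S\times I$, where $g(S)\geq 1$. After an isotopy of $K$, there is a cork whose exterior is tg-hyperbolic.
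\end{repcork}

The idea is to start with a thickened disk that misses $K$, and to extend a finger from it until it reaches $K$. The finger may follow any arc at all, since retracting it is merely an isotopy of $K$. A bridge surface cuts the region available to the arc into two handlebodies, and in each of them we use a standard arc with tg-hyperbolic exterior. One gluing lemma then proves Theorem \ref{thm: cork}, and a second application of the same lemma gives the following.

\begin{repmain}
For $i=1,2$, let $K_i$ be a link in $S_i\times I$, where $g(S_i)\geq 1$. Then there are nonsingular corks for which the nonsingular composition $K_1\# K_2$ is tg-hyperbolic, and $g(K_1\#K_2)=g(S_1)+g(S_2)$.
\end{repmain}

Theorem \ref{thm: AS} is the case in which the $K_i$ are tg-hyperbolic and the $S_i$ have minimal genus. Thus its hyperbolicity hypothesis can be dropped, and its singular alternative is never needed. Increasing the number of bridges also proves Conjecture 5.2 of \cite{AS}, which was established there for alternating links.

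\begin{repvol}
In Theorem \ref{thm: main}, the cork for $K_2$ can be held fixed and the cork for $K_1$ varied so that the volumes of the compositions tend to infinity.
\end{repvol}

The technique of filling the pieces of a decomposition with hyperbolic tangles and gluing them together is due to Myers \cite{Myers82,Myers93}. Our Lemma \ref{lemma: gluing} is a case of his gluing lemma \cite[Lemma 2.1]{Myers93}, and the arcs we use could also be obtained from \cite[Theorem 1.1]{Myers93}. We give direct proofs of both and do not rely on those results. The use of Brunnian examples to add a strand without disturbing the others is in the spirit of Kawauchi's imitations \cite{Kawauchi}. Chrisman \cite{Chrisman} applied tangle gluing to concordance of virtual knots and gave an example of a hyperbolic composite virtual knot. For links in handlebodies, Adams and Santiago \cite{ASa} suggested composing along a neighborhood of a geodesic arc from the boundary to the link. The contribution here is the reduction of Theorem \ref{thm: AS} to the free choice of one arc.

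Apart from standard 3-manifold topology, the proof of Theorem \ref{thm: main} uses Thurston's hyperbolization theorem, one explicit family of hyperbolic graphs in $S^3$, and, for the genus, Kuperberg's theorem. Each is stated below. The paper \cite{AS} also contains criteria and volume bounds for corks prescribed in advance, which we neither use nor reprove.

\section{Defining Corks and Composition}\label{sec: definitions}

We work in the PL category, with $I=[0,1]$. Links are nonempty, and $S$ always denotes a closed connected orientable surface. We write $N(\cdot)$ for a regular neighborhood, and the closure of its complement is the \emph{exterior}.

\begin{definition}
A \emph{cork} for a link $K\subset S\times I$ is a ball $C=D\times I$, where $D\subset S$ is a disk, that meets $K$ in a single unknotted arc with endpoints on $\partial D\times I$. Let $F=\overline{S\setminus D}$. The \emph{cork exterior} $Y$ is the exterior of $K\cap (F\times I)$ in $F\times I$, and the \emph{gluing surface} is $X=Y\cap(\partial D\times I)$.
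\end{definition}

As in \cite{AS}, the link may be isotoped before a cork is chosen. The surface $X$ is an annulus with two holes. The rest of $\partial Y$ consists of $F\times\{0\}$, $F\times\{1\}$, a tube along $K$ joining the two holes, and a torus for each component of $K$ that misses the cork.

Given two links with corks, glue $F_1\times I$ to $F_2\times I$ by an orientation-reversing homeomorphism $\partial D_1\times I\to\partial D_2\times I$ that preserves top and bottom and matches up the endpoints of the links. The result is the \emph{nonsingular composition} $K_1\#K_2\subset (S_1\#S_2)\times I$. Its exterior is obtained by gluing $Y_1$ to $Y_2$ along their gluing surfaces. Our arguments apply to every such homeomorphism.

\begin{definition}\label{def: singular}
A cork is \emph{singular} if $Y$ contains a properly embedded disk, not isotopic into $\partial C$, whose boundary consists of an arc in $F\times\{0\}$, an arc in $F\times\{1\}$, and two arcs running between them in $X$ that together separate the two holes. Otherwise it is \emph{nonsingular}.
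\end{definition}

All of our corks will be nonsingular, so singular composition plays no further role.

A sphere in a 3-manifold $M$ is \emph{essential} if it bounds no ball. A properly embedded disk is essential if its boundary bounds no disk in $\partial M$. A properly embedded annulus or torus is essential if it is incompressible, boundary-incompressible and not boundary-parallel.

\begin{theorem}[Thurston \cite{Thurston}; see \cite{Morgan}]\label{thm: Thurston}
A compact connected orientable 3-manifold with nonempty boundary, other than a ball, is tg-hyperbolic if and only if it contains no essential sphere, disk, annulus or torus.
\end{theorem}

Recall that in a manifold without essential spheres or disks, an incompressible annulus that is boundary-compressible is boundary-parallel. So in a tg-hyperbolic manifold, \emph{every properly embedded disk and every incompressible annulus or torus is boundary-parallel}.

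Finally, Kuperberg \cite{Kuperberg} proved that a link in $S\times I$ has genus $g(S)$ unless it can be destabilized, that is, unless after an isotopy it misses a vertical annulus $c\times I$ that does not cut off a ball disjoint from the link. This cannot happen if the exterior is tg-hyperbolic. Indeed, if $c$ is nontrivial in $S$, then $c\times I$ is incompressible, and it is not boundary-parallel since it joins different boundary components. If $c$ bounds a disk $D$, then $D\times I$ misses the link since there are no essential spheres. Hence \emph{a link with tg-hyperbolic exterior in $S\times I$ has genus $g(S)$}, as was noted in \cite{AS}.

\section{Proving TG-Hyperbolicity}

In this section we prove the gluing lemma, use it to construct corks, and then use it again to compose.

\subsection{Gluing Preserves TG-Hyperbolicity}

\begin{definition}
A compact connected subsurface $X\subset\partial M$ with nonempty boundary is \emph{admissible} if $\chi(X)<0$ and no component of $\overline{\partial M\setminus X}$ is a disk.
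\end{definition}

\begin{lemma}\label{lemma: gluing}
Let $M$ be obtained by gluing two tg-hyperbolic manifolds $M_1$ and $M_2$ along admissible subsurfaces of their boundaries. Then $M$ is tg-hyperbolic, and each $\pi_1(M_i)$ injects into $\pi_1(M)$.
\end{lemma}

\begin{proof}
Let $X\subset M$ be the surface along which we glue. Neither $X$ nor any of its complementary regions in $\partial M_i$ is a disk, so:
\begin{enumerate}
\item[(a)] no disk in $\partial M_i$ contains a component of $\partial X$.
\end{enumerate}
Thus $X$ is $\pi_1$-injective in $\partial M_i$, and hence in $M_i$. Van Kampen's theorem now gives the last assertion, and shows that $M$ is not a ball. Since $\pi_1(X)$ is nonabelian, we also have:
\begin{enumerate}
\item[(b)] no annulus or torus in $\partial M_i$ contains $X$.
\end{enumerate}

Suppose $G$ is an essential sphere, disk, annulus or torus in $M$. Isotope $G$ to meet $X$ transversely in as few components as possible. Then $X$ cuts $G$ into \emph{pieces}, each properly embedded in some $M_i$. A piece $P$ that is a disk, or an incompressible annulus or torus, is parallel to a subsurface $P'\subset\partial M_i$.

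Call $P$ \emph{removable} if $P'$ lies in $X$, or is obtained from $P'\cap X$ by attaching collars along $P'\cap\partial X$. A removable piece is parallel in $M$ to $P'\cap X$. Pushing it through $X$, together with any pieces in its way, would reduce the number of components of $G\cap X$. So no piece is removable. We now rule out the possibilities for $G\cap X$ in turn.

\case{No intersection} Here $G$ lies in some $M_i$, so it is not a sphere, and it is parallel to a disk, annulus or torus $G'\subset\partial M_i$. As $X$ is connected and misses $\partial G'$, it either lies in $G'$ or misses $G'$. The first option contradicts (a) or (b). The second makes $G$ boundary-parallel in $M$.

\case{Trivial circles} If a circle of $G\cap X$ bounds a disk in $G$, then an innermost such disk is a piece $P$. By (a), $P'$ lies in $X$, so $P$ is removable.

\case{Trivial arcs} If an arc of $G\cap X$ cuts a disk from $G$, then an outermost such disk is a piece $P$. By (a), $\partial X$ meets $P'$ in a single arc, so $P$ is removable.

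\case{Nontrivial arcs} If there are any other arcs, then $G$ is an annulus, and each piece $P$ is a rectangle with two opposite sides on $X$. By (a), $\partial X$ meets $P'$ in two arcs. So $P'\cap X$ is either a band joining those two sides or a pair of bigons. In the first case, $P$ is removable. In the second, an outermost arc of $G\cap X$ in one of the bigons cuts off a boundary-compressing disk for $G$.

\case{Nontrivial circles} The remaining possibility is that $G$ is an annulus or torus and each piece $P$ is an incompressible annulus. By (a), $\partial X$ cuts $P'$ into concentric annuli, lying alternately in $X$ and in $\partial M$. Since $X$ is not itself an annulus, only those at the ends of $P'$ can lie in $X$.

If $G$ is an annulus, choose $P$ to contain a component of $\partial G$. Exactly one end of $P'$ lies in $X$, so $P$ is removable. We have now shown that $M$ has no essential sphere, disk or annulus.

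If $G$ is a torus, then $P'\not\subset X$, so an end of $P'$ is an annulus in $X$ running from $G$ to $\partial M$. Shortening it, we obtain an annulus $Q$ that runs from a nontrivial circle of $G$ to $\partial M$ and otherwise misses $G$. The neighborhood $L=N(G\cup Q)$ is a copy of $G\times I$. One of its boundary tori is the union of an annulus in $\partial M$ and a properly embedded annulus $A$. The core of $A$ is homotopic to a nontrivial curve on $G$, so $A$ is incompressible, and hence boundary-parallel by what we have just shown. The solid torus $U$ between $A$ and $\partial M$ cannot contain the incompressible torus $G$, so it meets $L$ only in $A$. Then $L\cup U$ is a copy of $G\times I$ with one boundary torus in $\partial M$, and $G$ is boundary-parallel.

\medskip
Every case is contradictory, so $M$ is tg-hyperbolic by Theorem \ref{thm: Thurston}.
\end{proof}

\subsection{Finding Corks with TG-Hyperbolic Exterior}

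A \emph{$\theta_n$-graph} consists of two vertices joined by $n$ edges. We need one family of examples, the first of which is Kinoshita's theta curve, also known as Thurston's knotted Y.

\begin{theorem}[{\cite{Suzuki,PZ,Ushijima}}]\label{thm: Suzuki}
For each $n\geq 3$, there is a $\theta_n$-graph in $S^3$ that has tg-hyperbolic exterior and becomes unknotted (isotopic into a 2-sphere) when an edge is deleted.
\end{theorem}

These are Suzuki's Brunnian graphs \cite{Suzuki}. Their exteriors are the manifolds $M_{n,1}$ of Paoluzzi and Zimmermann \cite{PZ}, each obtained by pairing faces of one explicit hyperbolic polyhedron; see \cite{Ushijima}.

\begin{lemma}\label{lemma: arc}
Any two distinct points on the boundary of a handlebody $V$ of genus $h\geq 1$ are joined by a properly embedded arc with tg-hyperbolic exterior.
\end{lemma}

\begin{proof}
Delete an edge from the graph of Theorem \ref{thm: Suzuki} with $n=h+2$. The exterior of what is left is a handlebody of genus $h$, which we identify with $V$. The deleted edge meets $V$ in a properly embedded arc, whose exterior in $V$ is the exterior of the whole graph. Since $\partial V$ is connected, an isotopy of $V$ moves the ends of this arc to the given points.
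\end{proof}

\begin{theorem}\label{thm: cork}
Let $K$ be a link in $S\times I$, where $g(S)\geq 1$. After an isotopy of $K$, there is a cork whose exterior is tg-hyperbolic.
\end{theorem}

\begin{proof}
Choose a disk $D\subset S$ that misses a projection of $K$, and let $F=\overline{S\setminus D}$. Divide the projection into $b$ overpasses and $b$ underpasses, alternating along each component, with at least one of each on every component. Place the overpasses just above $F\times\{\frac12\}$ and the underpasses just below it. Then $K$ meets each of the handlebodies $F\times[0,\frac12]$ and $F\times[\frac12,1]$ in $b$ \emph{bridges}, which are arcs parallel into $F\times\{\frac12\}$ along disjoint disks. Hence the surface
$$R=\overline{(F\times\{\tfrac12\})\setminus N(K)}$$
cuts the exterior of $K$ in $F\times I$ into a lower handlebody $V_-$ and an upper handlebody $V_+$, each of genus $2g(S)+b$.

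Choose a point $x$ on $\partial D\times(0,\frac12)$, a point $y$ in the interior of $R$, and a point $z$ on $\partial N(K)$ above $R$. By Lemma \ref{lemma: arc}, there are arcs $\tau_-\subset V_-$ from $x$ to $y$ and $\tau_+\subset V_+$ from $y$ to $z$ whose exteriors $Z_-$ and $Z_+$ are tg-hyperbolic. Let $\tau$ be the arc $\tau_-\cup\tau_+$, extended radially through $N(K)$ to end on $K$.

The exterior $Z$ of $K\cup\tau$ in $F\times I$ is obtained by gluing $Z_-$ to $Z_+$ along $R'=\overline{R\setminus N(y)}$. This surface is connected and has negative Euler characteristic. In each of $\partial Z_-$ and $\partial Z_+$, one complementary region of $R'$ contains a copy of $F$, and so has positive genus. Every other region runs along a bridge, and so has at least two boundary circles. Thus $R'$ is admissible on both sides, and $Z$ is tg-hyperbolic by Lemma \ref{lemma: gluing}.

It remains to see that $Z$ is a cork exterior. Let $B$ be a regular neighborhood of $\tau$ in $F\times I$. It is a ball that meets $D\times I$ in a disk and meets $K$ in a short unknotted arc. So $(D\times I)\cup B$ is just $D\times I$ with a finger pushed out along $\tau$. Retracting the finger gives an ambient isotopy of $S\times I$, fixed on the boundary, that carries $(D\times I)\cup B$ onto $D\times I$. This isotopy carries $K$ to a link that meets $D\times I$ in a single unknotted arc, so $D\times I$ is now a cork. It also carries the closure of the complement of $(D\times I)\cup B\cup N(K)$, which is $Z$, onto the cork exterior.
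\end{proof}

\subsection{The Composition is TG-Hyperbolic}

\begin{theorem}\label{thm: main}
For $i=1,2$, let $K_i$ be a link in $S_i\times I$, where $g(S_i)\geq 1$. Then there are nonsingular corks for which the nonsingular composition $K_1\# K_2$ is tg-hyperbolic, and $g(K_1\#K_2)=g(S_1)+g(S_2)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm: cork}, we may choose corks with tg-hyperbolic exteriors $Y_1$ and $Y_2$.

These corks are nonsingular. Suppose $E\subset Y_i$ were a disk as in Definition \ref{def: singular}. We could travel in $X_i$ from one hole to the other, crossing $\partial E$ exactly once, and return along the tube around $K_i$. Then $\partial E$ would be nonseparating in $\partial Y_i$, and $E$ would be essential, which is impossible.

The gluing surface $X_i$ has Euler characteristic $-2$. Its complementary regions in $\partial Y_i$ are two surfaces of genus $g(S_i)\geq1$, an annulus, and possibly some tori. So $X_i$ is admissible, and the exterior $Y_1\cup Y_2$ of $K_1\#K_2$ is tg-hyperbolic by Lemma \ref{lemma: gluing}. By the end of Section \ref{sec: definitions}, the genus of $K_1\#K_2$ is $g(S_1\#S_2)=g(S_1)+g(S_2)$.
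\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: AS}]
Apply Theorem \ref{thm: main} to the minimal genus representatives, for which $g(S_i)=g(K_i)\geq 1$. The corks are nonsingular, so the composition called for is the nonsingular one. It is tg-hyperbolic and has genus $g(K_1)+g(K_2)$.
\end{proof}

\section{Arbitrarily High Volumes}

This section is not needed for Theorem \ref{thm: AS}. Let $v_3$ and $v_8$ be the volumes of the regular ideal tetrahedron and octahedron, let $\|\cdot\|$ be the Gromov norm, and let $DM$ be the double of $M$ along its non-torus boundary. We use two inequalities. Agol, Storm and Thurston \cite[Theorem 9.1]{AST} proved that if $\Sigma$ is an embedded $\pi_1$-injective surface in a finite volume hyperbolic 3-manifold $M$, then
$$\vol(M)\geq\tfrac12 v_3\|D(M\pmc\Sigma)\|,$$
where $M\pmc\Sigma$ is $M$ cut open along $\Sigma$. Miyamoto \cite{Miyamoto} proved that a compact hyperbolic 3-manifold $Z$ with totally geodesic boundary has $\vol(Z)\geq -v_8\chi(Z)$.

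\begin{theorem}\label{thm: volume}
In Theorem \ref{thm: main}, the cork for $K_2$ can be held fixed and the cork for $K_1$ varied so that the volumes of the compositions tend to infinity.
\end{theorem}

\begin{proof}
Fix a cork for $K_2$ as in Theorem \ref{thm: cork}. In constructing the cork for $K_1$, we can make the number of bridges $b$ as large as we like by subdividing the projection further. The exterior $W$ of the composition contains the piece $Z_-$. Its boundary is a closed surface of genus $2g(S_1)+b+1$, so $\chi(Z_-)=-(2g(S_1)+b)$.

By two applications of Lemma \ref{lemma: gluing}, $\pi_1(Z_-)$ injects into $\pi_1(W)$. It therefore injects into $\pi_1(DW)$, since $DW$ retracts onto $W$. Pushing $\partial Z_-$ slightly into $Z_-$ thus gives a closed $\pi_1$-injective surface $\Sigma\subset DW$, and one component of $DW\pmc\Sigma$ is a copy of $Z_-$. Since $v_3\|DZ_-\|=\vol(DZ_-)=2\vol(Z_-)$, we obtain
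$$2\vol(W)=\vol(DW)\geq\tfrac12v_3\|DZ_-\|=\vol(Z_-)\geq v_8\,(2g(S_1)+b).$$
The right side tends to infinity with $b$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{TG} C. Adams, O. Eisenberg, J. Greenberg, K. Kapoor, Z. Liang, K. O'Connor, N. Pacheco-Tallaj and Y. Wang, \emph{TG-hyperbolicity of virtual links}, arXiv:1904.06385.

\bibitem{ASa} C. Adams and D. Santiago, \emph{Composition properties of hyperbolic links in handlebodies}, arXiv:2303.02477.

\bibitem{AS} C. Adams and A. Simons, \emph{TG-hyperbolicity of composition of virtual knots}, arXiv:2110.09859.

\bibitem{AST} I. Agol, P. Storm and W. Thurston, \emph{Lower bounds on volumes of hyperbolic Haken 3-manifolds}, with an appendix by N. Dunfield, J. Amer. Math. Soc. \textbf{20} (2007), 1053--1077.

\bibitem{CKS} J. S. Carter, S. Kamada and M. Saito, \emph{Stable equivalence of knots on surfaces and virtual knot cobordisms}, J. Knot Theory Ramifications \textbf{11} (2002), 311--322.

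\bibitem{Chrisman} M. Chrisman, \emph{Concordances to prime hyperbolic virtual knots}, arXiv:1904.05288.

\bibitem{Kauffman} L. Kauffman, \emph{Virtual knot theory}, European J. Combin. \textbf{20} (1999), 663--690.

\bibitem{KM} L. Kauffman and V. Manturov, \emph{Virtual knots and links}, arXiv:math/0502014.

\bibitem{Kawauchi} A. Kawauchi, \emph{Almost identical imitations of $(3,1)$-dimensional manifold pairs}, Osaka J. Math. \textbf{26} (1989), 743--758.

\bibitem{Kuperberg} G. Kuperberg, \emph{What is a virtual link?}, Algebr. Geom. Topol. \textbf{3} (2003), 587--591.

\bibitem{Miyamoto} Y. Miyamoto, \emph{Volumes of hyperbolic manifolds with geodesic boundary}, Topology \textbf{33} (1994), 613--629.

\bibitem{Morgan} J. Morgan, \emph{On Thurston's uniformization theorem for three-dimensional manifolds}, in The Smith Conjecture, Academic Press, 1984, 37--125.

\bibitem{Myers82} R. Myers, \emph{Simple knots in compact, orientable 3-manifolds}, Trans. Amer. Math. Soc. \textbf{273} (1982), 75--91.

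\bibitem{Myers93} R. Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. \textbf{49} (1993), 115--127.

\bibitem{PZ} L. Paoluzzi and B. Zimmermann, \emph{On a class of hyperbolic 3-manifolds and groups with one defining relation}, Geom. Dedicata \textbf{60} (1996), 113--123.

\bibitem{Suzuki} S. Suzuki, \emph{Almost unknotted $\theta_n$-curves in the 3-sphere}, Kobe J. Math. \textbf{1} (1984), 19--22.

\bibitem{Thurston} W. Thurston, \emph{Three dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982), 357--381.

\bibitem{Ushijima} A. Ushijima, \emph{The canonical decompositions of some family of compact orientable hyperbolic 3-manifolds with totally geodesic boundary}, Geom. Dedicata \textbf{78} (1999), 21--47.

\end{thebibliography}

\end{document}
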